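\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{remark}
\newtheorem{NB}{Note}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Arr}{\mathcal{A}}

\title{A sliding bijection for pattern-avoiding alternating permutations and Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lewis proved that the permutations that consist of $n$ increasing blocks of length $k$ and avoid $12\cdots(k+2)$ are in bijection with the standard Young tableaux of shape $\langle (k+1)^n\rangle$. For $k=2$ this counts the $1234$-avoiding alternating permutations of length $2n$. We give a short bijective proof from first principles. We write the blocks as the rows of a rectangle, with each entry in the column given by the length of the longest increasing subsequence ending there, and then slide out the one gap left in each row. The proof uses neither the RSK correspondence nor generating trees, and it also covers alternating permutations of odd length and their generalization.
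\end{abstract}

\section{Introduction}\label{sec:intro}

Alternating permutations that avoid a pattern of length three are counted by Catalan numbers (see, e.g., \cite{mansour}). The first result for a pattern of length four is due to Lewis \cite{lewis}, who showed that the $1234$-avoiding alternating permutations of length $2n$ are in bijection with the standard Young tableaux of shape $\langle 3^n\rangle$. His main theorem is more general. It concerns a class $\LL_{n,k}$ of permutations made of $n$ increasing blocks of length $k$, and matches those that avoid $12\cdots(k+2)$ with the standard Young tableaux of shape $\langle(k+1)^n\rangle$.

Several proofs are known, and the extended version of \cite{lewis} contains two. The first is recursive, passes through an auxiliary family of ``good tableaux,'' and takes several pages to verify. (For $k=2$, see also the generating trees of \cite{lewistrees}.) The second, which builds on work of Ouchterlony \cite{ouch}, re-encodes the RSK recording tableau and glues it to the insertion tableau. It is short, but it rests on the bijectivity of RSK, the row-bumping lemma and Schensted's theorem. Mei and Wang \cite{meiwang} extended it to blocks of lengths $k$ and $k+1$. Chen \cite{chen} then gave a proof without RSK, in which entries are passed repeatedly between adjacent blocks. There one must show that each move is invertible and preserves the length of the longest increasing subsequence within every interval of values.

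In this paper, we prove the theorem in two elementary steps. The first arranges the entries of a permutation in a rectangle without any bumping, leaving one gap in each row. The second removes the gaps by $n$ slides. We fill each gap with a copy of the entry below it, and this has two benefits. Pattern avoidance becomes the statement that rows and columns increase, so that increasing subsequences play no part in the second step. Also, each copy marks where the inverse of its slide has to stop, so that no recording tableau is needed.

The ingredients have a history. Sorting entries by the length of the longest increasing subsequence ending at them goes back to Schensted \cite{schensted}, and B\'ona \cite{bona} applied it to alternating permutations. The rows of the array in our first step are, up to standardization, the rows of Lewis's good tableau. The slides are those of Sch\"utzenberger's promotion \cite{schutz, stanleyprom}. Edelman, Hibi and Stanley \cite{ehs} used promotion to compare the linear extensions of a poset with those of smaller posets, and our second step is a variant of their idea. Lengthening the blocks one at a time is also Chen's strategy. Our contribution is the way these ideas are combined; the proof invokes none of the results just mentioned.

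In Section \ref{sec:defs}, we fix notation. In Section \ref{sec:main}, we give the bijection and prove that it is correct. In Section \ref{sec:odd}, we use the same argument to prove the companion theorem for odd length, whose proof is only sketched in \cite{lewis}.

\section{Definitions}\label{sec:defs}

Throughout, $n$ and $k$ are positive integers and $[m]=\{1,\ldots,m\}$. A permutation \emph{avoids} $12\cdots m$ if it has no increasing subsequence of length $m$, and $S(12\cdots m)$ denotes the set of such permutations in a set $S$. We write $A_m$ for the set of \emph{alternating} permutations $w_1<w_2>w_3<\cdots$ of $[m]$.

Following \cite{lewis}, let $\LL_{n,k}$ be the set of permutations $w=w_{1,1}\cdots w_{1,k}\cdots w_{n,1}\cdots w_{n,k}$ of $[nk]$ such that
\begin{description}
\item[L1.] each \emph{block} $w_{i,1}\cdots w_{i,k}$ is increasing, and
\item[L2.] $w_{i,j+1}>w_{i+1,j}$ whenever $1\le i<n$ and $1\le j<k$.
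\end{description}
Thus $\LL_{n,2}=A_{2n}$.

\begin{NB}\label{nb:L2}
As Lewis observed, L2 follows from L1 when $w$ avoids $12\cdots(k+2)$. Indeed, if $w_{i,j+1}<w_{i+1,j}$ then $w_{i,1}\cdots w_{i,j+1}w_{i+1,j}\cdots w_{i+1,k}$ is an increasing subsequence of length $k+2$.
\end{NB}

The \emph{rank} of an entry of a permutation is the length of the longest increasing subsequence that ends with it. Ranks have two immediate properties:
\begin{description}
\item[R1.] if $x$ precedes $y$ and $x<y$, then $x$ has smaller rank than $y$, and
\item[R2.] every entry of rank $j>1$ is preceded by a smaller entry of rank $j-1$.
\end{description}
Any labeling of the entries by positive integers with these two properties is the rank: R1 forces each label to be at least the rank, and repeated use of R2 forces it to be at most the rank.

We number the rows of a Young diagram from the top, and $(i,j)$ is the box in row $i$ and column $j$. The diagram $\langle(k+1)^n\rangle$ has $n$ rows of length $k+1$. A \emph{standard Young tableau} is a filling of a diagram having $m$ boxes with the elements of $[m]$, each used once, that increases along rows and down columns. The number of those of shape $\lambda$ is $f^\lambda$.

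\section{The pattern $12\cdots(k+2)$}\label{sec:main}

This section is devoted to the following theorem.

\begin{thm}[{Lewis \cite[Theorem 4.1]{lewis}}]\label{thm:main}
For all $n,k\ge1$, the set $\LL_{n,k}(12\cdots(k+2))$ is in bijection with the set of standard Young tableaux of shape $\langle(k+1)^n\rangle$. In particular, it has $f^{\langle(k+1)^n\rangle}$ elements.
\end{thm}

Taking $k=2$ and applying the hook-length formula \cite[Corollary 7.21.6]{EC2} gives the count for alternating permutations.

\begin{cor}
For $n\ge1$, $\displaystyle |A_{2n}(1234)|=\frac{2\,(3n)!}{n!\,(n+1)!\,(n+2)!}$.
\end{cor}

An \emph{array} is a filling of $\langle(k+1)^n\rangle$ with integers and the symbol $\infty$ that increases strictly along rows and weakly down columns. We imagine an extra row $n+1$ filled with $\infty$. A box of the array is a \emph{copy} if it has the same entry as the box directly below it, and an \emph{original} otherwise. So originals have finite entries, and every finite entry is the entry of an original weakly below it in the same column. For $0\le i\le n$, let $\Arr_i$ be the set of arrays in which
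\begin{description}
\item[A1.] rows $1,\ldots,i$ contain no copies and rows $i+1,\ldots,n$ contain exactly one each, and
\item[A2.] the originals hold the integers from $1-i$ to $nk$, once each.
\end{description}
In such an array, no finite entry occurs in two different columns.

Adding $n$ to every entry identifies $\Arr_n$ with the set of standard Young tableaux of shape $\langle(k+1)^n\rangle$. We will construct bijections
\[
\LL_{n,k}(12\cdots(k+2))\longrightarrow\Arr_0\longrightarrow\Arr_1\longrightarrow\cdots\longrightarrow\Arr_n .
\]
They are illustrated in Figure \ref{fig:example}.

\begin{figure}[ht]
\[
\footnotesize
\setlength{\arraycolsep}{2.5pt}
\renewcommand{\arraystretch}{1.35}
\begin{array}{|ccc|}\hline
\underline{1}&2&6\\ 1&\underline{5}&7\\ 3&5&\underline{\infty}\\ 4&8&\underline{\infty}\\ \hline
\end{array}
\ \to\
\begin{array}{|ccc|}\hline
0&2&6\\ 1&\underline{5}&7\\ 3&5&\underline{\infty}\\ 4&8&\underline{\infty}\\ \hline
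\end{array}
\ \to\
\begin{array}{|ccc|}\hline
-1&0&6\\ 1&2&7\\ 3&5&\underline{\infty}\\ 4&8&\underline{\infty}\\ \hline
\end{array}
\ \to\
\begin{array}{|ccc|}\hline
-2&-1&0\\ 1&2&6\\ 3&5&7\\ 4&8&\underline{\infty}\\ \hline
\end{array}
\ \to\
\begin{array}{|ccc|}\hline
-3&-1&0\\ -2&2&6\\ 1&3&7\\ 4&5&8\\ \hline
\end{array}
\]
\caption{The arrays in $\Arr_0,\ldots,\Arr_4$ for the permutation $48\,35\,17\,26\in\LL_{4,2}(1234)$, whose entries have ranks $12\,12\,13\,23$. Copies are underlined. Adding $4$ to the last array gives a standard Young tableau.}
\label{fig:example}
\end{figure}

\subsection{From permutations to arrays}

Let $w\in\LL_{n,k}(12\cdots(k+2))$. Its ranks lie in $[k+1]$, and by R1 they increase within each block. Write the blocks in the rows of $\langle(k+1)^n\rangle$, starting with the bottom row, and put each entry in the column given by its rank. This leaves one gap in each row. Working upward, fill each gap with the entry directly below it.

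\begin{prop}\label{prop:rank}
This construction is a bijection from $\LL_{n,k}(12\cdots(k+2))$ to $\Arr_0$.
\end{prop}

\begin{proof}
Let $A$ be the filling built from $w$. By R1, the entries of a given rank appear in decreasing order in $w$. Hence the columns of $A$ weakly increase, the copies are exactly the gaps, and $A(i,j)$ is the smallest entry of rank $j$ placed in rows $i,\ldots,n$ (or $\infty$ if there is none). If $A(i,j+1)$ is finite, then $A(i,j)<A(i,j+1)$ by R2. If it is infinite, then $(i,j+1)$ is the gap in its row, so $A(i,j)$ is finite. Thus the rows strictly increase and $A\in\Arr_0$.

Conversely, given $A\in\Arr_0$, read its originals row by row from the bottom, and from left to right in each row. The result is a permutation $w$ satisfying L1. Label each entry of $w$ by its column. If $x$ precedes $y$ and $y$ lies weakly to the left of $x$, then $y$ also lies above $x$, so $y<x$. This gives R1. If $y$ lies in column $j>1$, then the entry to its left is smaller than $y$, and is the entry of an original in column $j-1$ that is read before $y$. This gives R2. So the labels are the ranks. It follows that $w$ avoids $12\cdots(k+2)$, that $w\in\LL_{n,k}$ by Note \ref{nb:L2}, and that our construction sends $w$ to $A$. Since reading the originals also undoes the construction, the two maps are inverse.
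\end{proof}

\subsection{From arrays to standard Young tableaux}

Fix $i\in[n]$. We define two operations.

\begin{description}
\item[Forward slide of $A\in\Arr_{i-1}$.] Start at the copy in row $i$. Repeatedly overwrite the current box with the larger of the entries directly to its left and directly above it, and move to the box whose entry was used. On reaching $(1,1)$, overwrite it with $1-i$ and stop.
\item[Backward slide of $B\in\Arr_i$.] Start at $(1,1)$. Repeatedly overwrite the current box with the smaller of the entries directly to its right and directly below it, and move to the box whose entry was used. On reaching row $i+1$, stop.
\end{description}
When only one of the two neighbors exists, we use that one. There are never ties: the two neighbors have not yet been overwritten, they lie in different columns, and the higher one is an original.

\begin{prop}\label{prop:slide}
The two slides are mutually inverse bijections between $\Arr_{i-1}$ and $\Arr_i$.
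\end{prop}

\begin{proof}
Every overwriting keeps the rows and columns weakly increasing, and only rows $1,\ldots,i$ change. In these rows, the forward slide discards the entry of the copy and introduces $1-i$. Their entries are then distinct and none occurs in a lower row, so the result lies in $\Arr_i$. The backward slide discards the corner entry, which is $1-i$, and introduces an entry of row $i+1$, written directly above itself. The entries of rows $1,\ldots,i$ remain distinct and only this one occurs in a lower row, so the result lies in $\Arr_{i-1}$.

Now let $A\in\Arr_{i-1}$ and $B\in\Arr_i$, where one is obtained from the other by a slide. In either case they agree outside a path $(1,1)=c_0,c_1,\ldots,c_s$ of steps right and down, in which $c_{s-1}$ is the copy in row $i$ of $A$ and $c_s$ is the box below it. On the path we have
\[
B(c_0)=1-i\qquad\text{and}\qquad B(c_{t+1})=A(c_t)\quad\text{for }0\le t<s .
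\]
At $c_t$ with $t<s$, the backward slide of $B$ compares $c_{t+1}$ with at most one other box $d$. This box is off the path, so
\[
B(d)=A(d)\ge A(c_t)=B(c_{t+1}).
\]
As there are no ties, the backward slide follows the path and produces $A$. In the same way, at $c_t$ with $0<t<s$, the forward slide of $A$ compares $c_{t-1}$ with at most one box $d$ off the path, and
\[
A(d)=B(d)\le B(c_t)=A(c_{t-1}).
\]
So the forward slide follows the path in reverse and produces $B$.
\end{proof}

Composing Proposition \ref{prop:rank} with Proposition \ref{prop:slide} for $i=1,\ldots,n$ completes the proof of Theorem \ref{thm:main}.

\begin{NB}
The argument also proves the extension due to Mei and Wang \cite{meiwang}, in which prescribed blocks have length $k+1$. Such a block contains every rank, and so gives a row without a copy. We slide only from the rows that do have a copy, from the top down, and each time write in the corner the integer one less than the current smallest entry.
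\end{NB}

\section{Odd length and its generalization}\label{sec:odd}

Let $0\le r<k$. Lewis's class $\LL_{n,k;r}$ consists of the permutations of $[nk+r]$ of the form $u_1\cdots u_r\,w_{1,1}\cdots w_{n,k}$ in which the entries $w_{i,j}$ satisfy L1 and L2, and
\begin{description}
\item[L3.] $u_1<\cdots<u_r$, and $u_j>w_{1,j}$ for $1\le j\le r$.
\end{description}

\begin{thm}[{Lewis \cite[Section 6]{lewis}}]\label{thm:odd}
The set $\LL_{n,k;r}(12\cdots(k+2))$ is in bijection with the set of standard Young tableaux of shape $\langle(k+1)^{n-1},k,r\rangle$.
\end{thm}

\begin{proof}
Use arrays of shape $\langle(k+1)^{n-1},k,r\rangle$, and imagine $\infty$ in every position of the first $k+1$ columns that lies outside this shape. For $0\le i\le n-1$, let $\Arr_i$ be the set of arrays in which rows $i+1,\ldots,n-1$ contain one copy each, no other row contains a copy, and the originals hold the integers from $1-i$ to $nk+r$, once each. Adding $n-1$ to every entry identifies $\Arr_{n-1}$ with the set of standard Young tableaux of this shape. For $1\le i\le n-1$ the slides overwrite only rows of full length, so Proposition \ref{prop:slide} and its proof apply unchanged.

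It remains to adapt Proposition \ref{prop:rank}. Given a permutation in $\LL_{n,k;r}(12\cdots(k+2))$, label both $u_j$ and $w_{1,j}$ by $j$. By L1 and L3, this labeling of the first $r+k$ entries satisfies R1 and R2, so it is the rank. These entries therefore fill rows $n+1$ and $n$ exactly, while each later block leaves one gap in its row. The first paragraph of the proof of Proposition \ref{prop:rank} now shows that we obtain an array in $\Arr_0$.

Conversely, read the originals of an array in $\Arr_0$. The second paragraph of that proof shows that columns are ranks, so the resulting permutation avoids $12\cdots(k+2)$ and our construction sends it back to the array. It satisfies L1 because rows increase, L2 by Note \ref{nb:L2}, and L3 because rows $n$ and $n+1$ contain no copies.
\end{proof}

The set $\LL_{n,2;1}$ consists of the permutations of $[2n+1]$ that alternate beginning with a descent. Reversing and complementing carries it onto $A_{2n+1}$ and preserves avoidance of $1234$. The hook-length formula then gives Lewis's second count.

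\begin{cor}
For $n\ge1$, $\displaystyle |A_{2n+1}(1234)|=f^{\langle 3^{n-1},2,1\rangle}=\frac{16\,(3n)!}{(n-1)!\,(n+1)!\,(n+3)!}$.
\end{cor}

\begin{thebibliography}{10}

\bibitem{bona}
Mikl\'os B\'ona.
\newblock On a family of conjectures of Joel Lewis on alternating permutations.
\newblock \texttt{arXiv:1205.1778}, 2012.

\bibitem{chen}
Evan Chen.
\newblock Schur-concavity for avoidance of increasing subsequences in block-ascending permutations.
\newblock {\em Electronic J. Combinatorics}, 24(4):P4.4, 2017.

\bibitem{ehs}
Paul Edelman, Takayuki Hibi, and Richard~P. Stanley.
\newblock A recurrence for linear extensions.
\newblock {\em Order}, 6:15--18, 1989.

\bibitem{lewis}
Joel~Brewster Lewis.
\newblock Pattern avoidance for alternating permutations and Young tableaux.
\newblock {\em J. Combinatorial Theory, Series A}, 118(4):1436--1450, 2011.
\newblock Extended version, whose numbering we follow: Pattern avoidance and RSK-like algorithms for alternating permutations and Young tableaux, \texttt{arXiv:0909.4966}.

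\bibitem{lewistrees}
Joel~Brewster Lewis.
\newblock Generating trees and pattern avoidance in alternating permutations.
\newblock \texttt{arXiv:1005.4046}, 2010.

\bibitem{mansour}
Toufik Mansour.
\newblock Restricted $132$-alternating permutations and Chebyshev polynomials.
\newblock {\em Annals of Combinatorics}, 7:201--227, 2003.

\bibitem{meiwang}
Zhousheng Mei and Suijie Wang.
\newblock Pattern avoidance and Young tableaux.
\newblock {\em Electronic J. Combinatorics}, 24(1):P1.6, 2017.

\bibitem{ouch}
Erik Ouchterlony.
\newblock Pattern avoiding doubly alternating permutations.
\newblock \texttt{arXiv:0908.0255}.

\bibitem{schensted}
Craige Schensted.
\newblock Longest increasing and decreasing subsequences.
\newblock {\em Canadian J. Mathematics}, 13:179--191, 1961.

\bibitem{schutz}
Marcel-Paul Sch\"utzenberger.
\newblock Promotion des morphismes d'ensembles ordonn\'es.
\newblock {\em Discrete Mathematics}, 2:73--94, 1972.

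\bibitem{EC2}
Richard~P. Stanley.
\newblock {\em Enumerative Combinatorics, Volume 2}.
\newblock Cambridge University Press, 1999.

\bibitem{stanleyprom}
Richard~P. Stanley.
\newblock Promotion and evacuation.
\newblock {\em Electronic J. Combinatorics}, 16(2):R9, 2009.

\end{thebibliography}

\end{document}
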